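\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\tht{\theta}
\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\p{\partial}
\def\D{\Delta}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\z{\zeta}
\def\vp{\varphi}
\def\vr{\varrho}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\Op{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\rA{\mathrm{A}}
\def\af{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\Dom{\mathfrak{D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\DeclareMathOperator{\spec}{\sigma}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\allowdisplaybreaks

\title{A short proof of the geometric approximation of point interactions
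in two-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borisov and Exner showed that a second-order elliptic operator in a planar
domain with a small hole, carrying a singularly scaled Robin condition,
converges in the norm resolvent sense to an operator with a point interaction,
and they found the sharp convergence rates in three norms. We give a short
proof of this theorem. It rests on one rescaling of the boundary values, the
Poincar\'e inequality in a fixed domain, and a duality argument. No uniform
lower bound for the approximating operators is used, so the original upper
bound on the coupling parameter is not needed. We also correct the
normalization of the Robin coefficient and of the coupling parameter in the
case when the leading coefficients at the interaction point do not form the
unit matrix.
\end{abstract}

\section{Introduction}

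Point interactions model forces whose range is negligible on the scale of the
problem. In dimensions two and three they cannot be introduced by adding a
potential to the operator. Following Berezin and Faddeev \cite{BF61}, one
defines them as self-adjoint extensions; the resulting theory is the subject of
the book \cite{AGHH}.

To justify such a model one has to obtain it as a limit of regular operators.
The traditional way is to squeeze a potential while renormalizing its strength,
see \cite[Ch.~I.1, I.5]{AGHH} for the whole space and \cite{NS} for bounded
domains. Borisov and Exner \cite{BE} proposed a geometric way for planar
domains. They cut out a hole of size $\e$ and imposed on its boundary a Robin
condition with a coefficient of order $(\e\ln\e)^{-1}$. Their main theorem says
that the resolvents converge in norm to that of an operator with a point
interaction, with rate $|\ln\e|^{-1}$ in $L_2$ and $|\ln\e|^{-1/2}$ for the
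gradient. Borisov later treated non-self-adjoint operators, reaching an
arbitrary complex coupling by means of a nonlocal boundary term \cite{B23}, and
three-dimensional domains \cite{B24}. For other boundary conditions on a small
hole we refer to \cite{Il,BS}.

The purpose of this paper is to give a simpler proof of the theorem of
\cite{BE}. The original proof uses a second-order expansion of the Green
function $G$ together with Schauder estimates, and three lemmata on traces
involving two auxiliary Neumann problems. It then derives an $\e$-uniform lower
bound for the quadratic forms, computes the adjoint of the limiting operator,
and tests the sharpness with Hankel functions. None of these steps is needed
here. Every function in the domain of the limiting operator is, near the
interaction point, a multiple of a logarithm plus an element of $W^2_{3/2}$,
and one rescaling gives its Cauchy data on the hole. These data yield both the
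self-adjointness of the limit and the size of the defect in the Robin
condition. The lower bound is replaced by an a priori estimate obtained by
testing the equation only with functions of zero mean on the boundary of the
hole. The one remaining component is a multiple of $G$, and the triangle
inequality in $L_2$ controls it.

Two ideas are taken from \cite{BE}: the splitting of a function into a multiple
of $G$ and a part with zero boundary mean, and the estimation of the error
through the boundary defect of the limiting solution. The duality step is the
Aubin--Nitsche argument of numerical analysis, used for indefinite forms as in
\cite{Sch}. Apart from these ideas we rely only on textbook facts; no result of
\cite{BE} is used.

We keep the full generality of \cite{BE}: an arbitrary domain, a general
boundary condition on its boundary, variable coefficients and a magnetic field.
Our statement differs from theirs in two respects. First, we do not require the
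interaction to be sufficiently attractive. Secondly, two formul{\ae} in the
statement of \cite{BE} have to be corrected if the matrix of the leading
coefficients at the interaction point is not the unit one; an example in
Section~\ref{s:res} shows that the theorem fails otherwise. All references to
\cite{BE} concern its arXiv version.

\section{Statement of the problem and the results}\label{s:res}

Let $\Om\subseteq\mathbb{R}^2$ be a domain, bounded or not. We place the
interaction at the origin and assume that $0\in\Om$. Let $\om\ni0$ be a bounded
simply connected domain with a Lipschitz boundary. For small $\e>0$ we put
\[
\om_\e:=\e\om,\qquad \Om_\e:=\Om\setminus\overline{\om_\e},\qquad
\mu:=\frac{1}{\ln\e}.
\]
The scalar product and the norm in $L_2(D)$ are written as $(\cdot,\cdot)_D$
and $\|\cdot\|_D$. We consider the differential expression
\[
\hat{\Op}:=-\sum_{i,j=1}^2\p_iA_{ij}\p_j
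+\iu\sum_{j=1}^2(A_j\p_j+\p_jA_j)+A_0
\]
with real coefficients $A_{ij},A_j\in C^1(\Om)$, $A_0\in C(\Om)$, where the
matrix $(A_{ij})$ is symmetric and positive definite. For a fixed constant
$c_1$ and an open set $D\subseteq\Om$ we let
\[
\af_D(u,\vp):=\int_D\Big(\sum_{i,j}A_{ij}\p_ju\,\p_i\overline{\vp}
+\iu\sum_jA_j(\overline{\vp}\,\p_ju-u\,\p_j\overline{\vp})
+(A_0+c_1)u\overline{\vp}\Big)\di x.
\]

The unperturbed operator $\Op_\Om$ is a self-adjoint semibounded realization of
$\hat{\Op}$ in $L_2(\Om)$ with a boundary condition $\cB u=0$ on $\p\Om$, for
instance a Dirichlet, Robin or quasi-periodic one. We denote by $\af$ the
closed form of $\Op_\Om+c_1$ and by $V\subset W_2^1(\Om)$ its domain. All we
need to know about $\cB$ is that it acts only on $\p\Om$. This means that $V$
contains all compactly supported functions from $W_2^1(\Om)$, and that
$\af(u,\vp)=\af_\Om(u,\vp)$ if $u$ or $\vp$ has a compact support in $\Om$.
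Consequently, the form
\[
\af_\e(u,\vp):=\af(u,\vp)-\af_{\om_\e}(u,\vp)
\]
depends only on the restrictions of $u,\vp\in V$ to $\Om_\e$. The space of
these restrictions is denoted by $V_\e$. We assume that
\begin{equation}\label{coer}
\af[u]\geqslant c_2\|u\|^2_{W_2^1(\Om)},\qquad
\af_\e[u]\geqslant c_2\|u\|^2_{W_2^1(\Om_\e)},\qquad u\in V,
\end{equation}
with $c_2>0$ independent of $\e$. These inequalities are obtained by adding the
two lower bounds assumed in \cite[Sec.~2]{BE}, one outside and one inside a
neighborhood of the origin. We equip $V$ with the norm $\af[u]^{1/2}$ and
$V_\e$ with the norm $\|u\|_\e:=\af_\e[u]^{1/2}$.

Let $\nu$ be the unit normal pointing into the hole, and denote
\[
\rA:=\big(A_{ij}(0)\big),\qquad \ell(x):=\ln|\rA^{-\frac12}x|,\qquad
\tht:=2\pi\sqrt{\det\rA}.
\]
Given a real function $\a_1\in L_\infty(\p\om)$, we define
\begin{equation}\label{alpha}
\a_0(\xi):=\frac{\nu\cdot\xi}{|\rA^{-\frac12}\xi|^2},\quad\xi\in\p\om,\qquad
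\a:=\a_0+\mu\a_1,\qquad
\b:=\frac1\tht\int_{\p\om}(\a_0\ell+\a_1)\di s.
\end{equation}
The perturbed operator $\Op_\e$ acts in $L_2(\Om_\e)$ as $\hat{\Op}$, with the
condition $\cB u=0$ on $\p\Om$ and
\begin{equation}\label{robin}
\frac{\p u}{\p\mathrm{n}}=\frac{\a(x/\e)}{\e\ln\e}\,u
\quad\text{on}\;\;\p\om_\e,\qquad
\frac{\p\ }{\p\mathrm{n}}:=\sum_{i,j}\nu_iA_{ij}\p_j-\iu\sum_j\nu_jA_j.
\end{equation}
In terms of the rescaled Cauchy data
\[
(\g_\e u)(\xi):=u(\e\xi),\qquad
(\tau_\e u)(\xi):=\e\frac{\p u}{\p\mathrm{n}}(\e\xi),\qquad\xi\in\p\om,
\]
condition \eqref{robin} reads $\tau_\e u=\mu\a\g_\e u$. Rigorously,
$\Op_\e+c_1$ is the operator associated with the form
\[
\bb_\e(u,\vp):=\af_\e(u,\vp)-\mu(\a\g_\e u,\g_\e\vp)_{\p\om},
\qquad u,\vp\in V_\e.
\]

To describe the limit we need the solution $G$ of the problem
\begin{equation}\label{green}
(\hat{\Op}+c_1)G=0\;\;\text{in}\;\;\Om\setminus\{0\},\qquad
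\cB G=0\;\;\text{on}\;\;\p\Om,\qquad
G=\ell+a+o(1)\;\;\text{as}\;\;x\to0,
\end{equation}
where $a$ is a constant. The first two conditions mean that outside each
neighborhood of the origin $G$ coincides with an element of $V$, and that
$\af(G,\vp)=0$ for all $\vp\in V$ vanishing near the origin. We shall see that
$G$ exists and is unique, and that $a$ is real. As in \cite{BE}, we suppose
that $\b\ne a$ and define the operator with the point interaction by
\begin{equation}\label{limop}
\begin{gathered}
\Dom(\Op_{0,\b}):=\big\{v+pG:\ v\in\Dom(\Op_\Om),\ p=(\b-a)^{-1}v(0)\big\},
\\
(\Op_{0,\b}+c_1)(v+pG):=(\Op_\Om+c_1)v.
\end{gathered}
\end{equation}
For $f\in L_2(\Om)$ we write
\[
\cR_\e(\l)f:=(\Op_\e-\l)^{-1}(f|_{\Om_\e})
-\big((\Op_{0,\b}-\l)^{-1}f\big)\big|_{\Om_\e}.
\]
Finally, $\tilde\chi$ stands for a smooth cut-off function which equals one on
a subdomain $\tilde\Om\subset\Om$ and vanishes near the origin. For the norm in
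\eqref{cnv3} below to make sense, it is understood that the multiplication by
$\tilde\chi$ preserves $V$.

\begin{theorem}\label{th:main}
The operators $\Op_\e$ and $\Op_{0,\b}$ are self-adjoint. If $\IM\l\ne0$, then
for all sufficiently small $\e$
\begin{align}
\|\cR_\e(\l)\|_{L_2(\Om)\to L_2(\Om_\e)}&\leqslant C|\ln\e|^{-1},\label{cnv1}
\\
\|\nabla\cR_\e(\l)\|_{L_2(\Om)\to L_2(\Om_\e)}
&\leqslant C|\ln\e|^{-\frac12},\label{cnv2}
\\
\|\tilde\chi\,\cR_\e(\l)\|_{L_2(\Om)\to V}&\leqslant C|\ln\e|^{-1},\label{cnv3}
\end{align}
with constants $C$ independent of $\e$. All three estimates are order-sharp: if
$\hat{\Op}=-\D$, $\om$ is the unit disc and $\a_1$ is a non-zero constant, then
the reverse inequalities hold with other positive constants.
\end{theorem}

The spectral consequences are collected in the second theorem.

\begin{theorem}\label{th:spec}
Let $Q=[\vr_1,\vr_2]$ and let $\e$ be small enough. Each point of
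$\spec(\Op_\e)\cap Q$ lies within the distance $C|\ln\e|^{-1}$ from
$\spec(\Op_{0,\b})$, and the same is true with the two operators interchanged.
Estimates \eqref{cnv1}--\eqref{cnv3} hold for each $\l\notin\spec(\Op_{0,\b})$.
If $\vr_1,\vr_2\notin\spec(\Op_{0,\b})$, they also hold for the difference of
the spectral projections associated with $Q$, and these projections have the
same rank.
\end{theorem}

Some comments on the relation to \cite{BE} are in order. There the parameter
$\b$ is subject to an upper bound, and more smoothness is required. The domain
of $\Op_\e$ is described there as consisting of functions which are of class
$W_2^2$ up to $\p\om_\e$. For smooth data and a Lipschitz $\a_1$ this agrees
with our definition by elliptic regularity. For a merely continuous $\a_1$
condition \eqref{robin} has to be understood through the form, which is also
how $\Op_\e$ is treated in \cite[Sec.~4.1]{BE}.

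In \cite{BE} the numerator of $\a_0$ is $\nu\cdot\rA^{1/2}\xi$, and
$\pi\tr\rA$ stands in place of $\tht$. If $\rA$ is the unit matrix, this is the
same as \eqref{alpha}. In general a correction is unavoidable. Take
$\hat{\Op}=-4\D$, the unit disc $\om$ and any constant $\a_1$. The formula of
\cite{BE} gives $\a_0=-8$, while \eqref{alpha} gives $\a_0=-4$. Let
$\chi\in C_0^\infty(\Om)$ be equal to one near the origin. With $\a_0=-8$,
condition \eqref{robin} is satisfied by
\[
(1+t_\e\ln|x|)\chi,\qquad t_\e:=-\mu\,\frac{8-\mu\a_1}{4-\mu\a_1}\to0.
\]
Hence $\|(\Op_\e-\l)^{-1}(\hat{\Op}-\l)\chi-\chi\|_{\Om_\e}\to0$. Since $\chi$
does not belong to $\Dom(\Op_{0,\b})$ for any $\b$, none of the operators
$\Op_{0,\b}$ can be the limit.

\section{Auxiliary results}\label{s:aux}

From now on $\e$ is sufficiently small, and $C$ denotes positive constants
independent of $\e$ and of the functions being estimated. We fix a disc $B$
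centered at the origin with $\overline{2B}\subset\Om$, and a real function
$\chi\in C_0^\infty(\Om)$ equal to one on $B$.

We use the following standard facts. In bounded planar Lipschitz domains one
has the embeddings $W^2_{3/2}\subset W^1_6\subset C^{0,2/3}$ and
$W_2^1\subset L_3$, and the trace is bounded from $W^1_{3/2}$ to $L_2$ on the
boundary \cite{AF}. If $u\in W_2^1(2B)$ is a weak solution of
$(\hat{\Op}+c_1)u=\Phi\in L_{3/2}(2B)$, then $u\in W^2_{3/2}(B)$ and
\begin{equation}\label{reg}
\|u\|_{W^2_{3/2}(B)}\leqslant
C\big(\|\Phi\|_{L_{3/2}(2B)}+\|u\|_{W_2^1(2B)}\big).
\end{equation}
This is the interior $L_p$-regularity \cite[Thms.~8.8, 9.11, 9.15]{GT}, applied
to $\RE u$ and $\IM u$ after the lower-order terms are moved to the right-hand
side.

\begin{lemma}\label{lm:flux}
We have $\operatorname{div}\rA\nabla\ell=0$ for $x\ne0$, and
\[
\a_0=\nu\cdot\rA\nabla\ell,\qquad \int_{\p\om}\a_0\di s=-\tht.
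\]
\end{lemma}

\begin{proof}
The field $\rA\nabla\ell=x|\rA^{-1/2}x|^{-2}$ is divergence free by the Euler
identity for homogeneous functions. Its flux out of $\om$ therefore equals its
flux out of a small ellipse $|\rA^{-1/2}x|<\d$. On the boundary of the ellipse
the field is $\d^{-2}x$, so the flux is $2\d^{-2}$ times the area
$\pi\d^2\sqrt{\det\rA}$. The minus sign appears because $\nu$ points inwards.
\end{proof}

\begin{lemma}\label{lm:G}
Problem \eqref{green} has a unique solution. It is of the form $G=\chi\ell+g$,
where $g\in V\cap W^2_{3/2}(B)$ and $g(0)=a$.
\end{lemma}

\begin{proof}
Put $F:=(\hat{\Op}+c_1)(\chi\ell)$ for $x\ne0$. Since
$A_{ij}(x)-A_{ij}(0)=O(|x|)$, Lemma~\ref{lm:flux} gives $F=O(|x|^{-1})$. Thus
$F$ is a compactly supported function in $L_{3/2}(\Om)$, and by the Riesz
theorem there is $g\in V$ such that
\begin{equation}\label{eqg}
\af(g,\vp)=-(F,\vp)_\Om,\qquad\vp\in V.
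\end{equation}
By \eqref{reg}, $g\in W^2_{3/2}(B)$. Hence $\chi\ell+g$ solves \eqref{green}
with $a=g(0)$.

The difference $u$ of two solutions is bounded near the origin. Let $\eta$
vanish for $|x|<\d^2$, equal one for $|x|>\d$, and be linear in $\ln|x|$ in
between. Then
\[
\af[\eta u]=\RE\af(u,\eta^2u)
+\int_\Om|u|^2\sum_{i,j}A_{ij}\p_i\eta\,\p_j\eta\di x
=O(|\ln\d|^{-1}),
\]
because the first term is zero. Letting $\d\to0$ and using \eqref{coer}, we get
$u=0$.
\end{proof}

With a function $U=v+pG$, where $v\in\Dom(\Op_\Om)$ and $p\in\mathbb{C}$, we
associate
\begin{equation}\label{data}
h:=(\Op_\Om+c_1)v,\qquad d:=v(0)+pa,\qquad N:=\|h\|_\Om+|p|.
\end{equation}
By \eqref{coer}, \eqref{reg} and \eqref{eqg},
\begin{equation}\label{struct}
U=p\chi\ell+\psi,\qquad\psi:=v+pg\in V,\qquad\psi(0)=d,\qquad
\|\psi\|_{W^2_{3/2}(B)}\leqslant CN.
\end{equation}
In particular, $U$ determines $p$ and $v$, and $U\in\Dom(\Op_{0,\b})$ if and
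only if $d=\b p$. For such $U$ we have $|p|\leqslant C|v(0)|\leqslant
C\|h\|_\Om$, that is,
\begin{equation}\label{graph}
N\leqslant C\|(\Op_{0,\b}+c_1)U\|_\Om,\qquad U\in\Dom(\Op_{0,\b}).
\end{equation}

\begin{lemma}\label{lm:cauchy}
For every $U=v+pG$ we have the Green formula
\begin{equation}\label{gf}
\af_\e(U,\vp)=(h,\vp)_{\Om_\e}+(\tau_\e U,\g_\e\vp)_{\p\om},\qquad\vp\in V_\e,
\end{equation}
and, with the remainders estimated in $L_2(\p\om)$,
\begin{equation}\label{cauchy}
\g_\e U=p(\ln\e+\ell)+d+O(\e^{\frac23}N),\qquad
\tau_\e U=p\a_0+O(\e^{\frac23}N).
\end{equation}
\end{lemma}

\begin{proof}
For $\vp\in V$ we have $\af(\psi,\vp)=(h-pF,\vp)_\Om$. We subtract
$\af_{\om_\e}(\psi,\vp)$ and integrate by parts in $\om_\e$, which is allowed
as $\psi\in W^2_{3/2}(B)$. This gives
\[
\af_\e(\psi,\vp)=(h-pF,\vp)_{\Om_\e}+(\tau_\e\psi,\g_\e\vp)_{\p\om}.
\]
Integration by parts in $\Om_\e$ gives the same formula for $p\chi\ell$, with
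$pF$ in place of $h-pF$. The sum of the two is \eqref{gf}.

The first relation in \eqref{cauchy} follows from \eqref{struct} and the
H\"older continuity of $\psi$. For $\psi_\e(\xi):=\psi(\e\xi)$, the trace
theorem in the fixed domain $\om$ and a change of variables give
\begin{align*}
\|\nabla\psi_\e\|_{\p\om}
&\leqslant C\big(\|\nabla\psi_\e\|_{L_6(\om)}
+\|\nabla^2\psi_\e\|_{L_{3/2}(\om)}\big)
\\
&=C\e^{\frac23}\big(\|\nabla\psi\|_{L_6(\om_\e)}
+\|\nabla^2\psi\|_{L_{3/2}(\om_\e)}\big)\leqslant C\e^{\frac23}N.
\end{align*}
The second relation now follows from Lemma~\ref{lm:flux} and the identity
\[
\tau_\e U=\sum_{i,j}\nu_iA_{ij}(\e\xi)\,\p_j(p\ell+\psi_\e)
-\iu\e\sum_j\nu_jA_j(\e\xi)\,\g_\e U.\qedhere
\]
\end{proof}

Let $r_\e U:=\tau_\e U-\mu\a\g_\e U$ be the defect of $U$ in the Robin
condition. Formula \eqref{gf} becomes
\begin{equation}\label{gfb}
\bb_\e(U,\vp)=(h,\vp)_{\Om_\e}+(r_\e U,\g_\e\vp)_{\p\om},\qquad\vp\in V_\e.
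\end{equation}
When we substitute \eqref{cauchy}, the terms $p\a_0$ cancel and we are left
with
\[
r_\e U=-\mu\big(p(\a_0\ell+\a_1)+d\a_0\big)+O(\mu^2N).
\]
By Lemma~\ref{lm:flux} and the definition of $\b$ it follows that
\begin{equation}\label{defect}
\|r_\e U\|_{\p\om}\leqslant C|\mu|N,\qquad
\int_{\p\om}r_\e U\di s=\mu\tht(d-\b p)+O(\mu^2N).
\end{equation}
So the condition $d=\b p$, which defines the point interaction, says precisely
that the mean of the defect is one order smaller than the defect itself.

Let $V_\e^0$ consist of the functions $w\in V_\e$ with
$\int_{\p\om}\g_\e w\di s=0$. We fix a disc $B'\supset\overline{\om}$ and apply
the Poincar\'e and trace inequalities to $w(\e\,\cdot)$ in the connected domain
$B'\setminus\overline{\om}$. The Dirichlet integral in the plane is scale
invariant, and hence
\begin{equation}\label{poinc}
\|\g_\e w\|_{\p\om}\leqslant C\|\nabla w\|_{\Om_\e}\leqslant C\|w\|_\e,
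\qquad w\in V_\e^0.
\end{equation}
By \eqref{cauchy}, $\g_\e G=\ln\e+O(1)$, so $G\notin V_\e^0$. Each $u\in V_\e$
can therefore be written in a unique way as
\[
u=w+qG,\qquad w\in V_\e^0,\quad q\in\mathbb{C},
\qquad\text{and we put}\qquad\tn{u}:=\|w\|_\e+|q|.
\]

\begin{lemma}\label{lm:key}
Let $u\in V_\e$.

{\rm(i)} For all $U\in\Dom(\Op_{0,\b})$ we have
$|(r_\e U,\g_\e u)_{\p\om}|\leqslant C|\mu|N\tn{u}$.

{\rm(ii)} If $|\bb_\e(u,\vp)|\leqslant M\|\vp\|_\e$ for all $\vp\in V_\e^0$,
then $\tn{u}\leqslant C(M+\|u\|_{\Om_\e})$.
\end{lemma}

\begin{proof}
(i) By \eqref{poinc}, $\g_\e u=q\ln\e+O(\tn{u})$ in $L_2(\p\om)$. We apply the
second relation in \eqref{defect}, with $d=\b p$, to the constant $q\ln\e$, and
the first one to the remainder.

(ii) Formula \eqref{gfb} for $U=G$, where $h=0$, gives
\[
\|w\|_\e^2=\bb_\e(u,w)+\mu(\a\g_\e w,\g_\e w)_{\p\om}
-q(r_\e G,\g_\e w)_{\p\om}.
\]
By \eqref{defect} and \eqref{poinc} this implies
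$\|w\|_\e\leqslant M+C|\mu|\tn{u}$. Next,
\[
|q|\,\|G\|_{\Om_\e}\leqslant\|u\|_{\Om_\e}+\|w\|_{\Om_\e}
\leqslant\|u\|_{\Om_\e}+C\|w\|_\e,
\]
and $\|G\|_{\Om_\e}\to\|G\|_\Om>0$. Thus
$\tn{u}\leqslant C(M+\|u\|_{\Om_\e}+|\mu|\tn{u})$, and for small $\e$ the last
term is absorbed by the left-hand side.
\end{proof}

\section{Convergence}\label{s:conv}

Theorem~\ref{th:main} is proved in the first three subsections and
Theorem~\ref{th:spec} in the last one.

\subsection{Self-adjointness of the operator $\Op_\e$}

Here $\e$ is fixed and the constants may depend on it. Let
$E:W_2^1(\Om_\e)\to W_2^1(\Om)$ be a bounded operator of extension into the
hole. If $u\in V_\e$, then $Eu$ differs from an element of $V$ by a function
supported in $\overline{\om_\e}$. Hence $Eu\in V$ and, by \eqref{coer},
\[
\af[Eu]=\af_\e[u]+\af_{\om_\e}[Eu]\leqslant C\af_\e[u].
\]
The restriction $V\to V_\e$ is bounded as well, so $V_\e$ is complete. In other
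words, the densely defined form $\af_\e$ is closed. The trace inequality
$\|\g_\e u\|^2_{\p\om}\leqslant\d\|\nabla u\|_{\Om_\e}^2+C_\d\|u\|_{\Om_\e}^2$,
valid for each $\d>0$, shows that the boundary term in $\bb_\e$ has relative
bound zero. Therefore the symmetric form $\bb_\e$ is closed and semibounded,
and $\Op_\e$ is self-adjoint \cite[Thms.~VI.1.33, VI.2.6]{Kato}.

\subsection{Self-adjointness of the operator $\Op_{0,\b}$}

Let $U_k=v_k+p_kG$, $k=1,2$, with $h_k$ and $d_k$ as in \eqref{data}. Since
$\af_\e$ is symmetric, \eqref{gf} gives
\[
(h_1,U_2)_{\Om_\e}-(U_1,h_2)_{\Om_\e}
=(\g_\e U_1,\tau_\e U_2)_{\p\om}-(\tau_\e U_1,\g_\e U_2)_{\p\om}.
\]
We substitute \eqref{cauchy}. The terms containing $\ln\e+\ell$ cancel, and in
the limit $\e\to0$ we find
\[
(h_1,U_2)_\Om-(U_1,h_2)_\Om=\tht(p_1\overline{d_2}-d_1\overline{p_2}).
\]
The choice $U_1=U_2=G$ shows that $a$ is real. If $d_k=\b p_k$, the right-hand
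side vanishes, so $\Op_{0,\b}$ is symmetric. By \eqref{limop}, the operator
$\Op_{0,\b}+c_1$ maps its domain bijectively onto $L_2(\Om)$, because
$\Op_\Om+c_1$ does. Its inverse is symmetric and everywhere defined, hence
self-adjoint, and so is $\Op_{0,\b}$.

\subsection{Resolvent convergence}\label{ss:res}

Let $\|f\|_\Om=1$, $U:=(\Op_{0,\b}-\l)^{-1}f$ and $z:=\cR_\e(\l)f$. For this
$U$ we have $h=f+(\l+c_1)U$, and $N\leqslant C$ by \eqref{graph}. Subtracting
\eqref{gfb} from the weak form of the equation $(\Op_\e-\l)(U+z)=f$ and using
Lemma~\ref{lm:key}(i), we obtain
\begin{equation}\label{err}
\big|\bb_\e(z,\vp)-(\l+c_1)(z,\vp)_{\Om_\e}\big|
=\big|(r_\e U,\g_\e\vp)_{\p\om}\big|\leqslant C|\mu|\tn{\vp},
\qquad\vp\in V_\e.
\end{equation}
Put $y:=(\Op_\e-\overline{\l})^{-1}z$. Then
$\|y\|_{\Om_\e}\leqslant C\|z\|_{\Om_\e}$ and
$\bb_\e(y,\vp)=(z+(\overline{\l}+c_1)y,\vp)_{\Om_\e}$, so
Lemma~\ref{lm:key}(ii) gives $\tn{y}\leqslant C\|z\|_{\Om_\e}$. For $\vp=y$ the
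left-hand side of \eqref{err} equals $\|z\|^2_{\Om_\e}$. Hence
\[
\|z\|_{\Om_\e}\leqslant C|\mu|,
\]
which is \eqref{cnv1}.

For $\vp\in V_\e^0$ we have $\tn{\vp}=\|\vp\|_\e$. Thus \eqref{err} now shows
that $z$ satisfies the hypothesis of Lemma~\ref{lm:key}(ii) with $M=C|\mu|$,
and therefore
\begin{equation}\label{final}
z=w+qG,\qquad\|w\|_\e+|q|\leqslant C|\mu|.
\end{equation}
Since $\|\nabla G\|_{\Om_\e}\leqslant C|\ln\e|^{1/2}$ by Lemma~\ref{lm:G}, this
yields \eqref{cnv2}.

To get \eqref{cnv3}, we take $\z\in C_0^\infty(\Om)$ equal to one near the
origin and such that $\tilde\chi\z=0$. The function $(1-\z)G$ is a fixed
element of $V$, and by \eqref{coer}
\[
\|(1-\z)w\|_V\leqslant\|w\|_\e+\|\z w\|_\e
\leqslant\|w\|_\e+C\|w\|_{W_2^1(\Om_\e)}\leqslant C\|w\|_\e.
\]
So $\|(1-\z)z\|_V\leqslant C|\mu|$ by \eqref{final}. The multiplication by
$\tilde\chi$ is bounded in $V$ by the closed graph theorem, and
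$\tilde\chi z=\tilde\chi(1-\z)z$. This proves \eqref{cnv3}.

It remains to verify the sharpness. Let $\hat{\Op}=-\D$, let $\om$ be the unit
disc and $\a_1\ne0$ a constant. Then $\ell=\ln|x|$, $\a_0=-1$ and $\b=\a_1$. In
this case $F\in L_2(\Om)$, so $g\in\Dom(\Op_\Om)$ and
$U:=(\ell+\b)\chi=(\b\chi-g)+G$ belongs to $\Dom(\Op_{0,\b})$. Put
\[
\d_\e:=\frac{\mu\b^2}{1-\mu\b}.
\]
Since $(1-\mu\b)(1+\mu\b+\mu\d_\e)=1$, we have $r_\e(U+\d_\e\chi)=0$, and
$U+\d_\e\chi\in\Dom(\Op_\e)$ by \eqref{gfb}. With $f:=(\Op_{0,\b}-\l)U$ and
$f_1:=(-\D-\l)\chi$ this means that
$(\Op_\e-\l)(U+\d_\e\chi)=f+\d_\e f_1$, or equivalently,
\begin{equation}\label{sharp}
\cR_\e(\l)f=\d_\e\big(Z-\cR_\e(\l)f_1\big),\qquad
Z:=\chi-(\Op_{0,\b}-\l)^{-1}f_1.
\end{equation}
The function $Z=v+pG$ does not depend on $\e$ and solves $(-\D-\l)Z=0$ in
$\Om\setminus\{0\}$. Here $p\ne0$. Indeed, otherwise
$Z\in\ker(\Op_\Om-\l)=\{0\}$, whereas $\chi\notin\Dom(\Op_{0,\b})$. It follows
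that $\|\nabla Z\|_{\Om_\e}\geqslant C|\ln\e|^{1/2}$. Moreover,
$\|Z\|_{\tilde\Om}>0$, because $Z$ is real analytic in $\Om\setminus\{0\}$. The
term $\cR_\e(\l)f_1$ tends to zero in all three norms by
\eqref{cnv1}--\eqref{cnv3}, and $|\d_\e|\geqslant C|\mu|$. Thus \eqref{sharp}
gives the three reverse inequalities, and Theorem~\ref{th:main} is proved.

\subsection{Spectral convergence}

By \eqref{struct} and \eqref{graph},
\begin{equation}\label{hole}
\|U\|_{\om_\e}\leqslant C\e|\ln\e|\,\|(\Op_{0,\b}+c_1)U\|_\Om,
\qquad U\in\Dom(\Op_{0,\b}).
\end{equation}
Together with \eqref{cnv1}, this shows that the operators
$(\Op_\e-\iu)^{-1}\oplus0$ and $(\Op_{0,\b}-\iu)^{-1}$ in
$L_2(\Om_\e)\oplus L_2(\om_\e)$ differ in norm by at most $C|\mu|$. Both are
normal, so the Hausdorff distance between their spectra does not exceed
$C|\mu|$. The map $t\mapsto(t-\iu)^{-1}$ sends $Q$ onto a compact set not
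containing zero, near which the inverse map is Lipschitz. The first claim of
Theorem~\ref{th:spec} follows.

Consequently, $(\Op_\e-\l)^{-1}$ is bounded uniformly for small $\e$ and for
$\l$ in any compact set disjoint from $\spec(\Op_{0,\b})$. The proof of
\eqref{cnv1}--\eqref{cnv3} used only bounds for $|\l|$ and for the norms of the
resolvents, so these estimates hold uniformly on such a set. Integrating
$\cR_\e(\l)$ over the circle with diameter $Q$, we obtain them for the
difference of the spectral projections $\cP_\e$ and $\cP_{0,\b}$. Finally,
\eqref{hole} then gives $\|(\cP_\e\oplus0)-\cP_{0,\b}\|<1$ for small $\e$, so
the two projections have the same rank. Theorem~\ref{th:spec} is proved.

\end{document}
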